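\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem*{teoo}{Theorem}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\EOE}{\hfill $\blacktriangle$}
\newcommand{\la}{\lambda}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\khh}{\mathcal{B}_0(\mathcal{H})_h}
\newcommand{\matsa}{\mathcal{H}(n)}
\newcommand{\matu}{\mathcal{U}(n)}
\newcommand{\pint}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{\bf A short proof of Thompson's formula\\ for compact operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Antezana, Larotonda and Varela showed that Thompson's matrix identity
$$
e^{iX}e^{iY}=e^{i(UXU^*+VYV^*)}
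$$
remains true for compact Hermitian operators, once these have been conjugated by a suitable isometry. We derive their theorem from the matrix case by a Gram--Schmidt process and a diagonal argument. We also show by an example that the isometry cannot be omitted, a point they left open.\footnote{MSC[2020] Primary 47B15, Secondary 47A55, 15A16.}
\end{abstract}

\tableofcontents

\section{Introduction}

For Hermitian matrices $X$ and $Y$, the product $e^{iX}e^{iY}$ is seldom equal to $e^{i(X+Y)}$. In 1986 R. C. Thompson \cite{Th} found that equality is restored if $X$ and $Y$ are moved within their unitary orbits before being added. His argument depended on Horn's conjecture \cite{Ho} about the eigenvalues of a sum, which was settled later through the work of Klyachko \cite{Kl} and of Knutson and Tao \cite{KT}. Another route to the formula, through harmonic analysis on the unitary group, comes from the work of Dooley and Wildberger \cite{DW}. The formula has been used to study shortest paths in the unitary group \cite{ALV2}.

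The passage to infinite dimensions is due to Antezana, Larotonda and Varela. Their main result \cite[Theorem 3.2]{ALV} says that for compact Hermitian $x$ and $y$ one has
$$
e^{iwxw^*}e^{iwyw^*}=e^{i(uwxw^*u^*+vwyw^*v^*)}
$$
with $w$ an isometry and $u,v$ unitary. Theirs is the only proof that we know of. It approximates $e^{ix}e^{iy}$ by operators $e^{iz_n}$, with $z_n=u_nxu_n^*+v_nyv_n^*$, and then works to make the exponents converge. The eigenvalues of $z_n$ that approach non-zero multiples of $2\pi$ are separated and moved to a second copy of the space. The rest is controlled with two lemmas on spectral projections and logarithms. A third lemma, adapted from Bercovici, Li and Timotin \cite[Lemma 4.3]{BLT}, splits the limit into two summands with the right eigenvalues.

We make the conjugating unitaries converge instead. Thompson's identity survives conjugation by any unitary $g_n$, and $g_n$ can be chosen so that $g_n$, $g_nu_n$ and $g_nv_n$ all converge strongly along a subsequence. Since $x$ and $y$ are compact, both sides of the identity then converge in norm, and the limit is the desired formula. No logarithm, eigenvalue or spectral projection appears. The idea of gaining compactness by rotating vectors into a fixed chain of finite dimensional subspaces comes from the lemma of Bercovici, Li and Timotin just mentioned, where it is applied to the eigenvectors of the terms of a sum. Our observation is that, applied to the three unitaries $1,u_n,v_n$, it does the work of the whole proof.

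The note is arranged as follows. Section \ref{pre} fixes the notation and recalls the matrix theorem and two elementary facts. Section \ref{compact} contains the proof of the formula for compact operators (Theorem \ref{main}). In \cite{ALV} it is left undecided whether the isometry is really needed; Section \ref{example} shows that it is, even when $y$ has rank one. The Appendix recalls the short argument of Dooley and Wildberger for matrices, so that nothing here depends on Horn's conjecture. The separate approximate formula of \cite{ALV} for embeddable II$_1$ factors is not considered.

\section{Preliminaries}\label{pre}

We work in a separable, infinite dimensional, complex Hilbert space $\h$ with a fixed orthonormal basis $\{e_j\}_{j\in\N}$. We write $\khh$ for the compact Hermitian operators on $\h$, $\|\cdot\|$ for the operator norm, and $R(a)$, $N(a)$ for the range and the kernel of $a$. The \emph{defect} of an isometry $w$ is $\dim R(w)^\perp$. The operator $\xi\otimes\xi$ sends $\eta$ to $\pint{\eta,\xi}\xi$. The Hermitian and the unitary $n\times n$ matrices are denoted by $\matsa$ and $\matu$.

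As in \cite{ALV}, the starting point is the matrix theorem. A proof is given in Appendix \ref{app}.

\begin{teoo}[Thompson]
For all $X,Y\in\matsa$ one can find $U,V\in\matu$ with
$$
e^{iX}e^{iY}=e^{i(UXU^*+VYV^*)}.
$$
\end{teoo}

We also use two standard facts.

\begin{enumerate}
\item[(A)] \emph{If $w$ and $s$ are isometries of infinite defect, then $s=uw$ for some unitary $u$.} Indeed, let $u=sw^*$ on $R(w)$, and extend it by any unitary map of $R(w)^\perp$ onto $R(s)^\perp$.

\item[(B)] \emph{If unitaries $a_n$ converge strongly to $a$, and $x_n\to x\in\khh$ in norm, then $a_nx_na_n^*\to axa^*$ in norm.} Indeed,
$$
\|a_nx_na_n^*-axa^*\|\le \|x_n-x\|+2\|(a_n-a)x\|,
$$
and the last term tends to $0$ because $x$ is compact.
\end{enumerate}

\section{Thompson's formula for compact operators}\label{compact}

\begin{teo}[Antezana, Larotonda and Varela]\label{main}
Let $x,y\in\khh$. Then
\begin{equation}\label{formula}
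e^{iwxw^*}e^{iwyw^*}=e^{i(uwxw^*u^*+vwyw^*v^*)}
\end{equation}
for some isometry $w$ and some unitaries $u,v$ on $\h$.
\end{teo}

\begin{rem}\label{anyw}
The proof gives a $w$ of infinite defect. By (A), conjugating \eqref{formula} by a unitary turns $w$ into any other isometry of infinite defect, so $w$ may be prescribed in advance. Equivalently, Thompson's formula holds exactly for $x\oplus0$ and $y\oplus0$ on $\h\oplus\h$. In particular, it holds for $x$ and $y$ themselves when $N(x)\cap N(y)$ is infinite dimensional. \EOE
\end{rem}

The unitaries given by the matrix theorem may have no strongly convergent subsequence, because their columns can escape to infinity. The following lemma brings the columns back.

\begin{lem}\label{GS}
Let $\{u_n\}$ and $\{v_n\}$ be sequences of unitaries on $\h$. There are unitaries $g_n$ such that, along a common subsequence, $g_n$, $g_nu_n$ and $g_nv_n$ converge strongly to isometries of infinite defect.
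\end{lem}

\begin{proof}
For each $n$, apply the Gram--Schmidt process to the list
$$
e_1,\ u_ne_1,\ v_ne_1,\quad e_2,\ u_ne_2,\ v_ne_2,\quad\ldots,\quad e_n,\ u_ne_n,\ v_ne_n,
$$
skipping any vector that lies in the span of the earlier ones. Let $g_n$ be a unitary that sends the resulting finite orthonormal family, in order, to $e_2,e_4,e_6,\ldots$ Then
$$
g_ne_j,\ g_nu_ne_j,\ g_nv_ne_j\ \in\ \spn\{e_2,e_4,\ldots,e_{6j}\}\qquad\text{for all } n\ge j.
$$
These are unit vectors in a finite dimensional space that does not depend on $n$. By a diagonal argument, there is a subsequence along which they converge for every $j$. The operators $g_n$, $g_nu_n$, $g_nv_n$ have norm one, so they converge strongly along this subsequence. The limits preserve the norms of vectors, and their ranges are orthogonal to $e_1,e_3,e_5,\ldots$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p_n$ be the orthogonal projection onto $\spn\{e_1,\ldots,e_n\}$, and put $x_n=p_nxp_n$ and $y_n=p_nyp_n$. By compactness, $x_n\to x$ and $y_n\to y$ in norm. Apply Thompson's theorem on $R(p_n)$, and extend the two unitary matrices by the identity on $R(p_n)^\perp$. This gives unitaries $u_n,v_n$ on $\h$ with
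$$
e^{ix_n}e^{iy_n}=e^{i(u_nx_nu_n^*+v_ny_nv_n^*)}.
$$
Conjugate this identity by the unitary $g_n$ of Lemma \ref{GS}:
$$
e^{ig_nx_ng_n^*}\,e^{ig_ny_ng_n^*}
=e^{i\left((g_nu_n)x_n(g_nu_n)^*+(g_nv_n)y_n(g_nv_n)^*\right)}.
$$
Along a subsequence, $g_n\to w$, $g_nu_n\to s$ and $g_nv_n\to t$ strongly, where $w,s,t$ are isometries of infinite defect. By (B) and the norm continuity of the exponential,
$$
e^{iwxw^*}e^{iwyw^*}=e^{i(sxs^*+tyt^*)}.
$$
By (A), $s=uw$ and $t=vw$ for some unitaries $u,v$. This is \eqref{formula}.
\end{proof}

\section{The isometry cannot be omitted}\label{example}

This section is independent of the previous one. It shows that in general $w$ cannot be the identity in \eqref{formula}, and hence cannot be unitary. The example compares the classical interlacing of eigenvalues under a rank one perturbation on the line and on the circle.

\begin{pro}\label{counter}
Let $xe_j=\la_je_j$ with $\la_j=2\pi/j$. Let $y=\pi\,\xi\otimes\xi$, where $\xi$ is a unit vector whose coordinates $\xi_j=\pint{\xi,e_j}$ are all non-zero. Then
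$$
e^{ix}e^{iy}\neq e^{i(uxu^*+vyv^*)}
$$
for all unitaries $u,v$ on $\h$.
\end{pro}

\begin{proof}
Put $g=e^{ix}e^{iy}=e^{ix}(1-2\,\xi\otimes\xi)$ and $I_k=(\la_{k+1},\la_k)$. The intervals $I_k$ and the points $\la_k$ partition $(0,2\pi]$.

\medskip

\noindent\textbf{Claim:} the eigenvalues of $g$ are simple, none of them equals any $e^{i\la_j}$, and each $I_k$ contains at most one $\theta$ for which $e^{i\theta}$ is an eigenvalue.

\medskip

Let $g\eta=e^{i\theta}\eta$ with $\eta\neq0$. In coordinates,
\begin{equation}\label{coord}
\big(1-e^{i(\theta-\la_j)}\big)\,\eta_j=2\pint{\eta,\xi}\,\xi_j\qquad(j\in\N).
\end{equation}
Suppose that $\pint{\eta,\xi}=0$. Since the numbers $e^{i\la_j}$ are distinct, \eqref{coord} makes $\eta$ a multiple of a single $e_j$, and then $\xi_j=0$, which is false. So no eigenvector is orthogonal to $\xi$, and therefore every eigenvalue is simple. Also, the right side of \eqref{coord} never vanishes, so $e^{i\theta}\neq e^{i\la_j}$ for all $j$. Now solve \eqref{coord} for $\eta_j$, substitute in $\pint{\eta,\xi}=\sum_j\eta_j\overline{\xi_j}$, and use $2/(1-e^{i\varphi})=1+i\cot(\varphi/2)$. The result is
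$$
\sum_{j\in\N}|\xi_j|^2\cot\frac{\theta-\la_j}{2}=0.
$$
On each $I_k$ this series converges and all its terms are strictly decreasing in $\theta$, so it has at most one zero there. The claim is proved.

\medskip

Assume now that $g=e^{ic}$ with $c=uxu^*+vyv^*$. The operator $c$ is positive and compact; let $\mu_1\ge\mu_2\ge\cdots$ be its non-zero eigenvalues, repeated according to multiplicity. Since $c-uxu^*$ is positive of rank one, the min-max principle gives
$$
\mu_k\ge\la_k\ge\mu_{k+1}\qquad(k\in\N).
$$
Each $e^{i\mu_k}$ is an eigenvalue of $g$, so the claim forces $\mu_{k+1}\in I_k$ for every $k$. Write $e^{i\mu_1}=e^{i\theta}$ with $\theta\in(0,2\pi]$. By the claim, $\theta$ lies in some $I_k$, and then $\theta=\mu_{k+1}$. Orthogonal eigenvectors of $c$ for $\mu_1$ and $\mu_{k+1}$ are thus eigenvectors of $g$ for the same eigenvalue. This contradicts simplicity.
\end{proof}

\appendix

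\section{Brief proof of Thompson's formula for matrices}\label{app}

The argument below is not new. Its key identity \eqref{wrap} is the wrapping theorem of Dooley and Wildberger \cite{DW}, in the case of two orbital measures. All integrals are taken with respect to the Haar probability measure of $\matu$.

For $X\in\matsa$ with eigenvalues $\alpha_1,\ldots,\alpha_n$, put
$$
J(X)=\prod_{k<l}\frac{\sin\big((\alpha_k-\alpha_l)/2\big)}{(\alpha_k-\alpha_l)/2},
$$
where a factor with $\alpha_k=\alpha_l$ is read as $1$. We use Kirillov's character formula \cite{Ki}, which for $\matu$ is the combination of Weyl's character and dimension formulae with Harish-Chandra's integral \cite{HC}. It states that for each irreducible character $\chi$ of $\matu$ there is $\Lambda\in\matsa$ such that
\begin{equation}\label{kirillov}
J(X)\,\frac{\chi(e^{iX})}{\chi(1)}=\int e^{i\tr(\Lambda UXU^*)}\,dU\qquad\text{for all }X\in\matsa.
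\end{equation}

\begin{proof}[Proof of Thompson's theorem]
Let $f=\chi/\chi(1)$, and let $\phi(X)$ denote the common value of the two sides of \eqref{kirillov}. Schur's lemma and the invariance of Haar measure give, respectively,
$$
\int f(e^{iX}Ve^{iY}V^*)\,dV=f(e^{iX})f(e^{iY}),\qquad
\int\phi(X+VYV^*)\,dV=\phi(X)\phi(Y).
$$
Therefore
\begin{equation}\label{wrap}
J(X)J(Y)\int f(e^{iX}Ve^{iY}V^*)\,dV=\int J(X+VYV^*)\,f\big(e^{i(X+VYV^*)}\big)\,dV.
\end{equation}
By the Peter--Weyl theorem, the characters span a uniformly dense subspace of the continuous class functions, so \eqref{wrap} holds for all such functions $f$.

Take for $f$ the distance, in operator norm, to the compact and conjugation invariant set
$$
S=\big\{e^{i(UXU^*+VYV^*)}:\ U,V\in\matu\big\}.
$$
The right side of \eqref{wrap} is then zero. If $J(X)J(Y)\neq0$, the continuous non-negative function $V\mapsto f(e^{iX}Ve^{iY}V^*)$ must vanish identically, and at $V=1$ this says that $e^{ix}e^{iy}$ with $x=X$, $y=Y$ belongs to $S$, as required.

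In general, $J(rX)J(rY)\neq0$ for all but finitely many $r\in[0,1]$. Apply the previous case to $rX$ and $rY$, let $r\to1$, and use the compactness of $\matu$.
\end{proof}

\end{document}
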